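\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremMain}{Theorem \ref{Main}}
\newtheorem*{theoremFinite}{Finiteness Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Equivariant embeddings of CR manifolds]{A short proof of the equivariant embedding theorem for strongly pseudoconvex CR manifolds}
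\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a strongly pseudoconvex CR manifold with a proper, transversal CR action of $H=G\rtimes S^1$ such that $X/G$ is compact. When $H$ is a subgroup of $H^\C$ and $H^\C$ is reductive, Fritsch and Heinzner embedded $X$ equivariantly into a representation, and its universal equivariant extension into the complement of a linear subspace. We give a short proof of their theorem. The extension is obtained as a single quotient by a free action, and the embedding is written down from generators of sheaves of equivariant maps. Reductivity is not needed: it suffices that $H^\C$ is a closed complex matrix group.
\end{abstract}

\maketitle

\section*{Introduction}

A basic problem in CR geometry is to decide which abstract CR manifolds occur as CR submanifolds of a complex vector space. Compact strongly pseudoconvex manifolds of hypersurface type and dimension at least five do, by a theorem of Boutet de Monvel \cite{Boutet}. Transversal symmetries give further results: local ones by Baouendi, Rothschild and Tr\`eves \cite{BRT}, a global one in dimension three by Lempert \cite{Lempert}, and equivariant embeddings for circle actions by Herrmann, Hsiao and Li \cite{HHL}. In higher codimension, compact manifolds with a compact group action were treated analytically by Fritsch, Herrmann and Hsiao \cite{FHH}.

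Fritsch and Heinzner \cite{FH} allow both the manifold and the group to be non-compact. Let $H$ be a Lie group which is a closed subgroup of its universal complexification $H^\C$, and let $X$ be a CR manifold with a proper, transversal CR action of $H$. A \emph{universal equivariant extension} of $X$ is a complex manifold $Y$ with a holomorphic $H^\C$-action, together with an $H$-equivariant CR map $X\to Y$, such that any $H$-equivariant CR map from $X$ to another such manifold $Y'$ factors through a unique $H^\C$-equivariant holomorphic map $Y\to Y'$. This property determines $Y$ up to isomorphism. We construct $Y$ and prove the following. Strong pseudoconvexity is meant as in \cite[\S3]{FH} and is recalled in Section \ref{SecPsc}.

\begin{theoremMain}
Suppose that $H=G\rtimes S^1$ and that $H^\C$ is a closed complex subgroup of some $\GL_n(\C)$. Suppose further that $H_x^0\subset G$ for all $x\in X$, that $X/G$ is compact and that $X$ is strongly pseudoconvex. Then there are a representation $V$ of $H^\C$ and a closed $H^\C$-equivariant holomorphic embedding
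\[
\Phi\colon Y\to(\C^m\setminus\{0\})\times V
\]
whose restriction to $X$ is a closed CR embedding into $\C^m\times V$. On $\C^m$ the group $G^\C$ acts trivially and $\C^*$ acts with a single positive weight.
\end{theoremMain}

Complex reductive groups are linear algebraic, so this contains the main theorem of Fritsch and Heinzner \cite[Theorem 3.5]{FH}, where $H^\C$ is reductive. It also applies, for instance, to $G\times S^1$ with $G$ a connected unipotent real matrix group. The proof is simpler than theirs in three places.

\emph{The extension.} In \cite{FH}, $Y$ is glued from local extensions, each of which has to be given a complex structure. We pass to the fixed point set of a connected isotropy group, after which $Y$ is one quotient by a free, proper action (Theorem \ref{Extension}).

\emph{The slices.} In \cite{FH}, holomorphic slices come from Snow's slice theorem \cite{Snow} and the theory of orbit convex sets. We obtain them as graphs over smooth slices, by the inverse function theorem (Proposition \ref{Slice}).

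\emph{The embedding.} In \cite{FH}, global maps are chosen to agree with a local embedding to first order along one orbit. Since the orbits are non-compact, properness and injectivity near that orbit need further work, which uses Hilbert quotients, Heinzner's equivariant embedding theorem for Stein spaces \cite{Heinzner} and again \cite{Snow}. We choose global maps which \emph{generate} the module of local equivariant maps. The local embedding then factors through $\Phi$, and this shows at once that $\Phi$ is injective, immersive and proper. Roberts' coherence theorem \cite{Roberts} is not needed either.

Several ideas are taken from elsewhere. From \cite{FH} come the proofs of Lemmas \ref{Homogeneous} and \ref{Model}, the description of $Y$ as a free quotient when the action is locally free, and the plan of applying Grauert's method to sheaves of equivariant maps. The arguments of Section \ref{SecPsc} are Grauert's \cite{Grauert62}; like \cite{FH}, we rely there on the classical finiteness theorem. The passage to a fixed point set and a normaliser is standard for actions with one orbit type \cite[Chapter II]{Bredon}. Generating a twisted sheaf by global sections goes back to Serre \cite{Serre}. Related uses of twisted sheaves are Greb's equivariant Kodaira theorem for reductive groups \cite{Greb} and the embeddings of algebraic stacks by Faulk and Liu \cite{FL} and by Bragg, Olsson and Webb \cite{BOW}. No result of \cite{FH,Greb,FL,BOW} is assumed below.

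\section{Quotients}\label{SecQuot}

CR maps are smooth, representations of complex groups are finite-dimensional and holomorphic, and all embeddings are closed. For a CR manifold $X$, the space
\[
W_x:=T_xX\cap(T^{1,0}_xX\oplus T^{0,1}_xX)
\]
is naturally a complex vector space. A smooth embedding of $X$ into a complex manifold is a \textbf{CR embedding} if it identifies $W_x$ with $T_xX\cap iT_xX$ as a complex vector space for every $x$. A CR action of $H$ is \textbf{transversal} if $T_xX=\h(x)\oplus W_x$ for every $x$, where $\h(x)$ is the tangent space of the orbit. If $L$ is a subgroup of $A$ and acts on $S$, then $A\times^LS$ denotes the quotient of $A\times S$ by the action $l(a,s)=(al^{-1},ls)$.

Throughout the paper, $H\subset H^\C\subset\GL_n(\C)$ are closed subgroups, $H^\C$ being the universal complexification of $H$ and a complex subgroup of $\GL_n(\C)$, and $X$ carries a proper, transversal CR action of $H$.

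We use two standard facts on complexifications, see \cite{Hochschild}. First, $H^\C$ has Lie algebra $\h^\C=\h\oplus i\h$ and carries an antiholomorphic involutive automorphism $\sigma$ fixing $H$ pointwise. Second, if $L\subset H$ is compact, then the smallest closed complex subgroup containing $L$ is $L^\C=L\exp(i\mathfrak l)$. It is a reductive algebraic subgroup of $\GL_n(\C)$, and $L^\C/(L^0)^\C=L/L^0$, where $L^0$ is the identity component.

\begin{lemma}\label{Homogeneous}
If $K\subset H$ is a compact subgroup, then $H\cap K^\C=K$ and $H/K\to H^\C/K^\C$ is an embedding.
\end{lemma}

\begin{proof}
For $h\in H$, $\xi\in\kk$ and $g=h\exp(i\xi)$ we have $\sigma(g)^{-1}g=\exp(2i\xi)$. Since $K$ is unitary for a suitable inner product, $\xi\mapsto\exp(2i\xi)$ embeds $\kk$ into $\GL_n(\C)$. Thus $g\in H$ forces $\xi=0$, and $H\cap K^\C=K$. The map of the lemma is therefore injective, and an immersion because it has constant rank. If $h_\nu\in H$ and $h_\nu K^\C$ converges, then $h_\nu k_\nu\exp(i\xi_\nu)$ converges for suitable $k_\nu\in K$, $\xi_\nu\in\kk$. By the formula, $\xi_\nu$ converges, and hence so does $h_\nu k_\nu$. So the map is proper.
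\end{proof}

The next lemma is a special case of a result of Loose \cite{Loose}.

\begin{lemma}\label{Free}
Let $M$ be a CR manifold with a free, proper, transversal CR action of a Lie group $Q$, and let $\eta\colon M\to M/Q$ be the quotient map. Then $M/Q$ is a complex manifold such that $d\eta$ maps each $W_x$ complex linearly and bijectively onto $T_{\eta(x)}(M/Q)$. In particular, a map $f$ from an open subset of $M/Q$ to a complex manifold is holomorphic if and only if $f\circ\eta$ is CR.
\end{lemma}

\begin{proof}
By transversality $d\eta|_{W_x}$ is bijective. As $Q$ preserves the CR structure, we obtain an almost complex structure on the manifold $M/Q$. Its $(1,0)$-vector fields lift to $\eta$-related sections of $T^{1,0}M$, so they are closed under brackets. The Newlander--Nirenberg theorem applies.
\end{proof}

We now reduce to this case. A proper action preserves a Riemannian metric, and we may arrange that the invariant subbundles with fibres $\h(x)$ and $W_x$ are orthogonal. Let $x\in X$ and let $L=H_x$ be its compact isotropy group. By the slice theorem (\cite{Palais}, \cite[Chapter 2]{DK}), the exponential image $S$ of a small ball in $W_x$ is a slice: $HS$ is open and $H\times^LS\to HS$ is a diffeomorphism. All slices will be $L$-invariant open neighbourhoods of $x$ in such an $S$, so that $T_xS=W_x$. For $s\in S$ we have $H_s\subset L$. All orbits have the same dimension by transversality, and therefore
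\begin{equation}\label{Isotropy}
H_s^0=L^0\qquad\text{for all }s\in S.
\end{equation}
Hence $L^\C$ acts on $S$ and on $W_x$ through the finite group $\Gamma:=L/L^0$.

The components of $X/H$ can be treated separately, so in the constructions and proofs of this section we take $X/H$ to be connected. By \eqref{Isotropy}, the conjugacy class of $H_x^0$ is locally constant on $X/H$, hence constant. Fix a group $K$ in this class and let $N$ be its normaliser in $H$. Put
\[
P:=X^K=\{x\in X\mid H_x^0=K\},\qquad Q:=N/K.
\]
The group $Q$ acts on $H/K\times P$ by $nK\cdot(hK,x)=(hn^{-1}K,nx)$, and likewise on $H^\C/K^\C\times P$.

\begin{lemma}\label{Core}
The set $P$ is a CR manifold with $T^{1,0}P=T^{1,0}X|_P$. The action of $Q$ on $P$ is proper, transversal and CR, with finite isotropy groups. The map $(hK,x)\mapsto hx$ induces a diffeomorphism $(H/K\times P)/Q\to X$.
\end{lemma}

\begin{proof}
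The closed set $P$ meets every orbit, and for $x\in P$ we have $hx\in P$ exactly when $h\in N$. For a slice $S$ at $x\in P$, equation \eqref{Isotropy} thus gives
\begin{equation}\label{CoreChart}
P\cap HS=N\times^LS=Q\times^\Gamma S.
\end{equation}
So $P$ is a submanifold with $T_xP=\mathfrak n(x)\oplus W_x$ and $Q_x=\Gamma$. As $N$ is closed in $H$, the first two claims follow. The map $H/K\times P\to X$ is surjective, and its fibres are the orbits of the free, proper action of $Q$. It is a submersion because it is $H$-equivariant and $\h(x)+W_x=T_xX$.
\end{proof}

The action of $Q$ on the CR manifold $H^\C/K^\C\times P$ is free because $N\cap K^\C=K$. It is proper and transversal because the action on $P$ is proper, transversal and locally free. By Lemma \ref{Free},
\[
Y:=(H^\C/K^\C\times P)/Q
\]
is a complex manifold, and left multiplication defines a holomorphic action of $H^\C$ on it. By Lemmas \ref{Homogeneous} and \ref{Core}, $X=(H/K\times P)/Q$ is a closed $H$-invariant submanifold of $Y$. The second projection induces an open continuous map
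\[
\pi\colon Y\to B:=P/Q=X/H,
\]
whose fibres are the $H^\C$-orbits.

\begin{theorem}\label{Extension}
The inclusion $X\subset Y$ is a CR embedding. For every open $U\subset B$, the manifold $\pi^{-1}(U)$ is the universal equivariant extension of $X\cap\pi^{-1}(U)$.
\end{theorem}

\begin{proof}
For $x\in P$, Lemma \ref{Free} gives an identification of complex vector spaces
\begin{equation}\label{Tangent}
T_xY=\h^\C/\kk^\C\oplus W_x,
\end{equation}
under which $T_xX=\h/\kk\oplus W_x$. Hence $T_xX\cap iT_xX=W_x$. By equivariance this holds on all of $X=HP$.

Let $H^\C$ act holomorphically on $Y'$ and let $f\colon X\cap\pi^{-1}(U)\to Y'$ be $H$-equivariant and CR. For $x\in P\cap\pi^{-1}(U)$, the isotropy group of $f(x)$ is a closed complex subgroup containing $K$, so it contains $K^\C$. Thus $(gK^\C,x)\mapsto gf(x)$ is a well-defined $Q$-invariant CR map. By Lemma \ref{Free} it descends to an equivariant holomorphic extension of $f$ to $\pi^{-1}(U)$. The extension is unique because $X$ meets every $H^\C$-orbit.
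\end{proof}

\begin{proposition}\label{Slice}
Let $x\in X$ and $L=H_x$. There are an $L$-invariant ball $D\subset W_x$ about $0$ and an equivariant biholomorphism from $H^\C\times^{L^\C}D$ onto an open subset of $Y$ which sends $[1,0]$ to $x$.
\end{proposition}

\begin{proof}
We may assume $x\in P$. For a slice $S$ at $x$, equation \eqref{CoreChart} identifies the open set $H^\C S\subset Y$, as a smooth $H^\C$-manifold, with
\[
(H^\C/K^\C\times S)/\Gamma=H^\C\times^{L^\C}S.
\]
Averaging a holomorphic chart over $L$ and inverting it, we get an $L$-equivariant biholomorphism $\kappa$ from a neighbourhood of $0\in T_xY$ onto a neighbourhood of $x$, with $\kappa(0)=x$ and $d_0\kappa=\mathrm{id}$. Let $\mathfrak p$ be an $\mathrm{Ad}(L)$-invariant complement of $\kk^\C$ in $\h^\C$. By \eqref{Tangent}, the $L$-equivariant map $\mathfrak p\times S\to Y$, $(\xi,s)\mapsto\exp(\xi)s$, is a diffeomorphism near $(0,x)$. On a small invariant ball $D\subset W_x$ we can therefore write
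\[
\kappa(w)=a(w)\,s(w),
\]
where $a\colon D\to H^\C$ and $s\colon D\to S$ are smooth and satisfy
\begin{equation}\label{Gauge}
a(lw)=l\,a(w)\,l^{-1},\qquad s(lw)=l\,s(w)
\end{equation}
for $l\in L$. Since $T_xS=W_x$, we have $d_0s=\mathrm{id}$. After shrinking $D$ and $S$, the map $s\colon D\to S$ is a diffeomorphism.

As $K$ fixes $D$ pointwise, $a(w)$ commutes with $K$, hence with $K^\C$. So \eqref{Gauge} holds for all $l\in L^\C=LK^\C$. It follows that
\[
H^\C\times^{L^\C}D\to H^\C\times^{L^\C}S,\qquad[g,w]\mapsto[g\,a(w),s(w)],
\]
is a well-defined diffeomorphism, with inverse $[g,s(w)]\mapsto[g\,a(w)^{-1},w]$. As a map into $Y$ it is $[g,w]\mapsto g\kappa(w)$, which is holomorphic.
\end{proof}

For a representation $V$ of $H^\C$, define a sheaf on $B$ by
\[
\F_V(U):=\{f\colon\pi^{-1}(U)\to V\mid f\text{ holomorphic and $H^\C$-equivariant}\}.
\]
By Theorem \ref{Extension}, this is also the space of $H$-equivariant CR maps $X\cap\pi^{-1}(U)\to V$. For the trivial representation $\C$ we get the sheaf $\OO_B$ of invariant CR functions.

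\begin{corollary}\label{Quotient}
The pair $(B,\OO_B)$ is a reduced complex space, and every $\F_V$ is coherent.
\end{corollary}

\begin{proof}
The space $B$ is Hausdorff because the action on $X$ is proper. By Proposition \ref{Slice} it is covered by open sets $D/\Gamma$. If $q\colon D\to D/\Gamma$ is the projection, restriction to $D$ gives
\[
\OO_B=(q_*\OO_D)^\Gamma,\qquad\F_V=(q_*\OO_D\otimes_\C V^K)^\Gamma
\]
on $D/\Gamma$. The quotient of a complex manifold by a finite group is a complex space \cite{Cartan}, and direct images under finite holomorphic maps preserve coherence \cite{GR}. Averaging over $\Gamma$ shows that $\F_V$ is locally a direct summand of a coherent sheaf.
\end{proof}

\section{Pseudoconvexity}\label{SecPsc}

From now on $H=G\rtimes S^1$ and $H_x^0\subset G$ for all $x\in X$. The projection $H\to S^1$ extends to a character $\chi\colon H^\C\to\C^*$, which is trivial on $G^\C$ and is the identity on $\C^*=(S^1)^\C$. For a representation $V$ we put $V_d:=V\otimes\chi^d$. We write $\OO(d)$ for the sheaf $\F_{\C_d}$ of CR functions with $f(hx)=\chi(h)^df(x)$.

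Let $H$ act on $\C\times X$ by $h(z,x)=(\chi(h)^{-1}z,hx)$. This is a proper CR action. Since $\chi$ is trivial on $H_x^0$, the space $\h(z,x)$ projects bijectively onto $\h(x)$, so the action is transversal. By Corollary \ref{Quotient},
\[
Z:=(\C\times X)/H=\C\times^{S^1}(X/G)
\]
is a complex space whose holomorphic functions are the invariant CR functions. In particular the projection $p\colon Z\to B$ and the zero section $\iota\colon B\to Z$ are holomorphic.

An open subset of a complex space is called strongly pseudoconvex if near each of its boundary points it has the form $\{\varrho<0\}$ with $\varrho$ continuous and strongly plurisubharmonic.

\begin{definition}[{\cite[\S3]{FH}}]
The manifold $X$ is \textbf{strongly pseudoconvex} if the disc bundle $Z_\Delta:=\{[z,x]\in Z\mid |z|<1\}$ is a strongly pseudoconvex subset of $Z$.
\end{definition}

This hypothesis enters only through the following classical theorem of Grauert \cite{Grauert58,Grauert62}; for singular spaces see also \cite{Narasimhan,FN}.

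\begin{theoremFinite}
If $\Omega$ is a relatively compact, strongly pseudoconvex open subset of a complex space and $\mathcal G$ is a coherent sheaf on that space, then $\dim H^1(\Omega,\mathcal G)<\infty$.
\end{theoremFinite}

For the rest of the paper, $X$ is strongly pseudoconvex and $X/G$ is compact. Then $B$ is compact and $Z_\Delta$ is relatively compact in $Z$.

\begin{lemma}\label{Vanishing}
If $\F$ is a coherent sheaf on $B$, then $H^1(B,\F\otimes\OO(d))=0$ for all large $d$.
\end{lemma}

\begin{proof}
Let $d\ge0$. A local section $f$ of $\OO(d)$ gives the holomorphic function $z^df(x)$ on the corresponding part of $Z$. Conversely, let $u$ be holomorphic near a point of the zero section. Differentiating $u(\chi(h)^{-1}z,hx)=u(z,x)$ shows that the CR function $\frac1{d!}\partial_z^du(0,\cdot)$ is a local section of $\OO(d)$. We obtain morphisms $p^{-1}\OO(d)\to\OO_Z$ and $\iota^{-1}\OO_Z\to\OO(d)$, both linear over functions on $B$. Tensor them with $\F$, noting that $\iota^{-1}p^*\F=\F\otimes_{\OO_B}\iota^{-1}\OO_Z$. Together with pull-back along $p$ and along $\iota$, they induce linear maps
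\[
H^1(B,\F\otimes\OO(d))\xrightarrow{\ \alpha_d\ }H^1(Z_\Delta,p^*\F)\xrightarrow{\ \beta_{d'}\ }H^1(B,\F\otimes\OO(d')).
\]
As $p\circ\iota=\mathrm{id}$, the composition is induced by taking the coefficient of $z^{d'}$ in $z^df$. It is the identity for $d=d'$ and zero otherwise. Thus $\bigoplus_{d\ge0}H^1(B,\F\otimes\OO(d))$ injects into the finite-dimensional space $H^1(Z_\Delta,p^*\F)$.
\end{proof}

Finitely many of the sets $H^\C\times^{L^\C}D$ cover $Y$, and each group $\chi(L^\C)$ is finite. Let $e>0$ be a common multiple of their orders. If $e$ divides $d$, then $[g,w]\mapsto\chi(g)^d$ is a section of $\OO(d)$ without zeros on each of these sets. Hence $\OO(d)$ is invertible, and multiplication gives
\begin{equation}\label{Twist}
\F_V\otimes\OO(d)=\F_{V_d}.
\end{equation}

\begin{proposition}\label{Ample}
There is a positive multiple $d$ of $e$ with the following properties.
\begin{enumerate}
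\item If $\F$ is coherent on $B$ and $b\in B$, then for all large $k$ the stalk of $\F\otimes\OO(kd)$ at $b$ is generated by finitely many global sections.
\item A basis $F_1,\dots,F_m$ of $H^0(B,\OO(d))$ has no common zero on $Y$, and $[F_1:\dots:F_m]$ embeds the complex space $B$ into $\PP^{m-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a coherent ideal $\I\subset\OO_B$, Lemma \ref{Vanishing} applied to $\I\F$ shows that
\begin{equation}\label{Onto}
H^0(B,\F\otimes\OO(ke))\to H^0(B,(\F/\I\F)\otimes\OO(ke))
\end{equation}
is onto for all large $k$. Take for $\I$ the ideal $\m_b$ of the point $b$. Nakayama's lemma then gives the first property for every positive multiple $d$ of $e$.

Apply this to $\F=\OO_B$. By compactness, finitely many sections of sheaves $\OO(ke)$, $k>0$, have no common zero. Raising them to suitable powers and replacing $e$ by a multiple, we may assume that $\OO(e)$ has no base point. Let $\psi_k$ be the map from $B$ to projective space defined by $H^0(B,\OO(ke))$. Let $A_k\subset B\times B$ consist of the pairs $(b,b')$ with $\psi_k(b)\ne\psi_k(b')$ and the pairs $(b,b)$ such that $\psi_k$ is an immersion at $b$, that is, injective on the Zariski tangent space. An immersion is locally an embedding, so $A_k$ is open.

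Given $b,b'$, some section $t$ of $\OO(e)$ vanishes at neither point. Multiplication by $t$ shows that $\psi_k$ factors through $\psi_{k+1}$ on $\{t\ne0\}$. Hence $A_k\subset A_{k+1}$. By \eqref{Onto} with $\F=\OO_B$ and $\I=\m_b\m_{b'}$, every pair $(b,b')$ lies in some $A_k$. By compactness $A_k=B\times B$ for some $k$, and $d=ke$ has the second property.
\end{proof}

\section{Equivariant Embeddings}\label{SecEmb}

We first embed the local models of Proposition \ref{Slice}.

\begin{lemma}\label{Model}
Let $L\subset H$ be a compact subgroup and $W$ a representation of $L^\C$. Then $H^\C\times^{L^\C}W$ has an equivariant holomorphic embedding into a representation of $H^\C$.
\end{lemma}

\begin{proof}
Since $H^\C$ is closed in $\GL_n(\C)$, the manifold in question is a closed submanifold of $\GL_n(\C)\times^{L^\C}W$. This is a smooth affine $\GL_n(\C)$-variety, being the quotient of a smooth affine variety by a free action of a reductive group \cite{MFK}. Every affine variety with an algebraic action of a linear algebraic group is equivariantly isomorphic to a closed subvariety of a representation \cite[Proposition 1.12]{Borel}.
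\end{proof}

Recall that $X$ carries a proper, transversal CR action of $H$, that $H$ is a closed subgroup of $H^\C$, and that $Y$ is the universal equivariant extension of $X$.

\begin{theorem}\label{Main}
Suppose that $H=G\rtimes S^1$ and that $H^\C$ is a closed complex subgroup of some $\GL_n(\C)$. Suppose further that $H_x^0\subset G$ for all $x\in X$, that $X/G$ is compact and that $X$ is strongly pseudoconvex. Then there are a representation $V$ of $H^\C$ and a closed $H^\C$-equivariant holomorphic embedding
\[
\Phi\colon Y\to(\C^m\setminus\{0\})\times V
\]
whose restriction to $X$ is a closed CR embedding into $\C^m\times V$. On $\C^m$ the group $G^\C$ acts trivially and $\C^*$ acts with a single positive weight.
\end{theorem}

\begin{proof}
Take $d$ and $F=(F_1,\dots,F_m)\colon Y\to\C^m\setminus\{0\}$ from Proposition \ref{Ample}. The map $F$ is equivariant if $H^\C$ acts on $\C^m$ by $\chi^d$, and this action is of the required form. We regard $B$ as a complex subspace of $\PP^{m-1}$, so that $\pi(y)=[F(y)]$.

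\emph{Construction of $\Phi$.} Fix $b\in B$ and a point $x\in X$ over it. Proposition \ref{Slice} gives an open neighbourhood $D/\Gamma$ of $b$ and an identification
\[
\pi^{-1}(D/\Gamma)=H^\C\times^{L^\C}D\ \subset\ E:=H^\C\times^{L^\C}W_x.
\]
Let $\varphi\colon E\to V'$ be an embedding as in Lemma \ref{Model}. By Proposition \ref{Ample} and \eqref{Twist}, for some $k$ there are equivariant holomorphic maps $f_1,\dots,f_r\colon Y\to V'_{kd}$ which generate the stalk of $\F_{V'_{kd}}$ at $b$. Choose a homogeneous coordinate $u_i$ which does not vanish at $b$. Then $F_i^k\varphi$ defines a germ in this stalk, so it is a combination of the $f_j$ with coefficients $c_j\in\OO_{B,b}$. Extend the $c_j$ holomorphically to an open neighbourhood $U\subset\{u_i\ne0\}$ of $b$ in $\PP^{m-1}$. If $U$ is small enough, then $U\cap B\subset D/\Gamma$ and
\begin{equation}\label{Combination}
\varphi=F_i^{-k}\sum_{j=1}^rc_j([F])\,f_j\qquad\text{on }\pi^{-1}(U).
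\end{equation}

Cover $B$ by finitely many such sets $U$. Let $f\colon Y\to V$ be the direct sum of all the maps $f_j$ belonging to them, and put $\Phi:=(F,f)$. This map is holomorphic and equivariant. For each $U$ of the cover, \eqref{Combination} says that the corresponding embedding $\varphi$ factors as
\begin{equation}\label{Factor}
\varphi=\rho\circ\Phi\qquad\text{on }\pi^{-1}(U),
\end{equation}
where $\rho(u,v)=u_i^{-k}\sum_jc_j([u])v_j$ is holomorphic on the open set $\{(u,v)\mid[u]\in U\}$ of $(\C^m\setminus\{0\})\times V$.

\emph{The map $\Phi$ is an embedding.} Since $\varphi$ is an immersion, so is $\Phi$, by \eqref{Factor}. If $\Phi(y)=\Phi(y')$, then $\pi(y)=\pi(y')$, and this point lies in some $U$ of the cover. Now \eqref{Factor} gives $\varphi(y)=\varphi(y')$, so $y=y'$.

To see that $\Phi$ is proper, suppose $\Phi(y_\nu)\to(u,v)$ with $u\ne0$. Then $\pi(y_\nu)\to[u]$, so $[u]$ lies in $B$ and hence in some $U$ of the cover. By \eqref{Factor}, $\varphi(y_\nu)\to\rho(u,v)$. As $\varphi$ is a closed embedding of $E$, the sequence $y_\nu$ converges to a point $y\in E$. Under the projection $E\to W_x/\Gamma$ this point goes to $[u]\in D/\Gamma$. Thus $y\in H^\C\times^{L^\C}D$, and $y_\nu$ converges in $Y$.

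\emph{Restriction to $X$.} By Theorem \ref{Extension}, $\Phi|_X$ is a closed CR embedding into $(\C^m\setminus\{0\})\times V$. Since $|\chi|=1$ on $H$, the positive function $\|F\|$ on $X$ descends to the compact space $X/H$. It is therefore bounded below by a positive constant, and $\Phi(X)$ is closed in $\C^m\times V$ as well.
\end{proof}

\begin{remark}
The splitting $H=G\rtimes S^1$ served only to define $\chi$. The same proof applies to any continuous character $\chi\colon H\to S^1$ which is trivial on all $H_x^0$, provided that $X/H$ is compact and $Z_\Delta\subset(\C\times X)/H$ is strongly pseudoconvex. The group $H^\C$ then acts on $\C^m$ by a positive power of $\chi$.
\end{remark}

\end{document}
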